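\documentclass[reprint, aps, pra, floatfix]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks, citecolor = black, linkcolor = black, urlcolor = blue]{hyperref}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\nn}{\nonumber}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}
\title{Exact many-mode complexity of Bose-Einstein condensates at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the geometric complexity between two thermal states of a Bose-Einstein condensate (BEC), optimized over all Gaussian protocols. These may correlate arbitrary momenta and use any number of ancillas, whereas the existing calculation treats one pair of modes on a three-dimensional $SU(1,1)$ manifold. We prove a criterion for a multimode Bures geodesic to be globally shortest, with a constant that does not depend on the number of modes. It gives the Bures and purification complexities of the Bogoliubov gas as one explicit momentum sum. The formula holds for any two temperatures when the interaction changes by a factor of at most 16, and for any two interactions when the temperatures are equal or one of them is zero. As a consequence, the complexity of an isothermal change of interaction doubles between zero and high temperature. We also show that such additivity is not a general property of Gaussian states. For an explicit pair of two-mode systems, a joint circuit is strictly cheaper than the best separate circuits.
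\end{abstract}
\maketitle

\section{Introduction}
Geometric complexity measures the cost of turning one quantum state into another by the length of the shortest allowed path between them~\cite{nielsen}. For pure Gaussian states this problem is solved for any number of modes~\cite{chapman,jefferson}. For mixed states, one can either minimize over purifications~\cite{agon,caceres} or measure lengths with the Bures metric. Ruan showed that the two prescriptions agree when purifications carry the Fubini-Study metric, and studied the geodesics of a single mode~\cite{ruan}. Wang applied these ideas to a Bose-Einstein condensate (BEC) at finite temperature~\cite{wang}. That work finds the Bures geodesic from the vacuum for one pair of momenta $\pm\bk$ within the $SU(1,1)$ family of states, and extracts its temperature scaling from a fit.

A condensate, however, has extensively many modes, and a protocol is free to correlate them on the way. Adding up single-mode costs gives only an upper bound. For a pure reference state, mode-by-mode optimization has been argued for in special cases~\cite{caceres} and used as an approximation~\cite{camargo}, and the full problem has been treated by local numerical optimization~\cite{windt}. Additivity is exact for the classical Fisher-Rao metric on covariance matrices~\cite{digiulio}, but this is a different metric. Recent work describes the multimode Gaussian Bures tensor and its boundary~\cite{kerskens1}, and shows that Gaussian purifications attain the Uhlmann fidelity~\cite{falco}. To our knowledge, none of these results identifies the shortest Gaussian path between two mixed many-mode states.

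In this work, we prove the matching lower bound for a large class of reference and target states, both of which may be mixed. We apply the quantum Cram\'er-Rao inequality to an observable that adapts to the competing path. This bounds the cost by an action on positive matrices, which we show to be geodesically convex. Geodesic convexity has recently been used to prove additivity of Gaussian entanglement measures~\cite{mishra,gao}. Here it applies to auxiliary matrices, namely time integrals of blocks of the covariance. We then give a counterexample to additivity for general Gaussian factors.

The paper is organized as follows. Section~\ref{sec:states} defines the states and protocols, and Sec.~\ref{sec:single} gives the single-mode circuit. In Sec.~\ref{sec:many}, we prove its optimality among all many-mode protocols. Section~\ref{sec:gas} applies the result to the Bogoliubov gas, Sec.~\ref{sec:counter} presents the counterexample, and Sec.~\ref{sec:conclusion} concludes.

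\section{Mixed BEC states and Gaussian protocols}\label{sec:states}
Consider $n$ modes with quadratures $\hat R=(\hat q_1,\hat p_1,\dots,\hat q_n,\hat p_n)$ and $[\hat R_i,\hat R_j]=i\Omega_{ij}$. The covariance matrix is $\sigma_{ij}=\langle\{\Delta\hat R_i,\Delta\hat R_j\}\rangle$, so that the vacuum has $\sigma=1$. We set $\hbar=k_B=1$ and normalize the Bures metric as $ds^2=2(1-F)$, with $F$ the root fidelity. The reference and target states have zero mean and covariances $\sigma_R$ and $\sigma_T$.

The \emph{Bures complexity} $\C_B$ is the infimum of the Bures length over all piecewise smooth paths of $n$-mode Gaussian states from $\sigma_R$ to $\sigma_T$. The \emph{purification complexity} $\C_N$ is the infimum of the Fubini-Study length over all paths of pure Gaussian states, with any finite number of ancilla modes, whose ends purify $\sigma_R$ and $\sigma_T$. This is the cost to which the Nielsen construction of Ref.~\cite{wang} is reduced by its gauge fixing. It should be distinguished from a fixed right-invariant norm on gates~\cite{kerskens2}. Since a partial trace does not increase Bures lengths,
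\begin{align}\label{order}
  \C_B\le\C_N .
\end{align}
In both cases $\C^2=\inf\int_0^1v^2dt$, where $v$ is the speed of a path parameterized by $t\in[0,1]$.

We first take $\sigma_R$ and $\sigma_T$ to be products of single-mode states. A Gaussian unitary on each mode brings them to the form
\begin{align}\label{normal}
  \sigma_R&=\bigoplus_j\cosh a_j\,\diag(1,1),\nn\\
  \sigma_T&=\bigoplus_j\cosh b_j\,\diag(e^{d_j},e^{-d_j}),
\end{align}
with $a_j,b_j,d_j\ge0$. The mixed BEC coherent states of Ref.~\cite{wang} are of this type. Indeed, write $\hat a_{\pm\bk}=(\hat c\pm i\hat s)/\sqrt2$, so that $\hat a_\bk^\dag\hat a_{-\bk}^\dag=(\hat c^{\dag2}+\hat s^{\dag2})/2$. A state with cylinder coordinates $(\beta,r,\theta)$ and quasi-particle energy $\varepsilon$ is then a product of two identical single-mode states. The parameters $a$ and $b$ are the values of $\ln\coth(\beta\varepsilon/4)$ at the two ends, and $d$ is the distance on the Poincar\'e disk,
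\begin{align}
  \cosh d={}&\cosh r_R\cosh r_T\nn\\
  &-\sinh r_R\sinh r_T\cos(\theta_T-\theta_R).
\end{align}

\section{Complexity: single mode}\label{sec:single}
We begin with the circuit that gives the upper bound. Minimizing over an ancilla squeezing in this way goes back to Refs.~\cite{caceres,ruan,camargo}. We need it for a mixed reference state, together with its conjugate momenta.

Purify one mode with one ancilla, using wavefunctions $\psi\propto\exp(-\xi^\tp X^{-1}\xi/2)$ with $\xi\in\mathbb R^2$ and $X>0$. The reduced covariance is $\diag(Q,P)$, where $Q=X_{11}$ and $P=(X^{-1})_{11}$. The Fubini-Study metric is $\frac18\tr(X^{-1}dX)^2$. For any real $x$, and with $u=d-x$, the matrices
\begin{align}\label{ends}
  X_R&=\begin{pmatrix}\cosh a&\sinh a\\ \sinh a&\cosh a\end{pmatrix},\nn\\
  X_T&=e^u\begin{pmatrix}e^x\cosh b&\sinh b\\ \sinh b&e^{-x}\cosh b\end{pmatrix}
\end{align}
purify the two states. The eigenvalues of $K=\ln(X_R^{-1}X_T)$ are $u\pm w$, where $w\ge0$ and
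\begin{align}\label{w}
  \cosh w=\cosh a\cosh b\cosh x-\sinh a\sinh b .
\end{align}
The path $X(t)=X_Re^{tK}=e^{tK^\tp/2}X_Re^{tK/2}$ is generated by a time-independent quadratic Hamiltonian, and its squared length is $\frac18\tr K^2$. The best choice of $x$ gives
\begin{align}\label{c1}
  \C_1^2(a,b,d)=\frac14\min_x\left[(d-x)^2+w(x)^2\right].
\end{align}
Running these circuits in parallel shows that
\begin{align}\label{upper}
  \C_N^2\le\sum_j\C_1^2(a_j,b_j,d_j).
\end{align}

For a real symmetric matrix $G$, define
\begin{align}
  H(\sigma,G)=\tr(G\sigma G\sigma)-\tr(G\Omega G\Omega^\tp).
\end{align}
Up to normalization, this is the inverse Gaussian Bures metric~\cite{monras,banchi,kerskens1}. Its geodesic equations are
\begin{align}\label{geo}
  \dot\sigma=\sigma G\sigma-\Omega G\Omega^\tp,\qquad \dot G=-G\sigma G .
\end{align}
They conserve $H$, and the squared Bures speed along a solution is $H/8$.

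Appendix~\ref{app:single} shows that, for $a,b>0$, the reduced path of the optimal circuit solves Eq.~(\ref{geo}) with $G=\diag(U,V)$ and $H=8\C_1^2$. Each of $U(t)$ and $V(t)$ either has a fixed sign or vanishes identically. If the signs are opposite, then $U>0>V$ and
\begin{align}\label{chi1}
  |U(0)V(1)|\le\min\left\{u(d-u)e^u,\ \frac{d^2e^d}{\cosh a\cosh b}\right\},
\end{align}
with $0\le u\le d$. Opposite signs occur only if
\begin{align}\label{dstar}
  d>d_*(a,b)\equiv\left|\ln\frac{\sinh b\tanh b}{\sinh a\tanh a}\right| .
\end{align}
We set $d_*=\infty$ when $a=0$ or $b=0$.

\section{Complexity: all modes}\label{sec:many}
Our main result is that correlating the modes cannot improve on Eq.~(\ref{upper}) in the following range.

\textit{Theorem 1}--- Suppose that every mode in Eq.~(\ref{normal}) satisfies at least one of the conditions
\begin{align}\label{conditions}
  &\text{(i) }d_j\le d_*(a_j,b_j),\qquad \text{(ii) }d_j\le\ln4,\nn\\
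  &\text{(iii) }d_j^2e^{d_j}\le\cosh a_j\cosh b_j .
\end{align}
Then, for any number of modes,
\begin{align}\label{main}
  \C_B^2=\C_N^2=\sum_j\C_1^2(a_j,b_j,d_j).
\end{align}

Different modes may satisfy different conditions, and some may be heated while others are cooled. The theorem follows from a criterion that does not require product states.

\textit{Theorem 2}--- Let $\sigma_*(t)$ be a path of covariance matrices such that $(\sigma_*,G_*)$ solves Eq.~(\ref{geo}) on $[0,1]$. Suppose the quadratures split into fixed sets $I$, $J$ and $O$ such that, at all times,
\begin{align}
  G_*=Y_*^{-1}\oplus(-W_*^{-1})\oplus0,\qquad(\sigma_*)_{IJ}=0,
\end{align}
with $Y_*,W_*>0$. Suppose also that, in operator norm,
\begin{align}\label{chi}
  \chi\equiv\left\|Y_*(0)^{-1/2}\,\Omega_{IJ}\,W_*(1)^{-1/2}\right\|^2\le\frac{\pi^2}8 ,
\end{align}
where $\chi=0$ if $I$ or $J$ is empty. Then every Gaussian path from $\sigma_*(0)$ to $\sigma_*(1)$ has $8\int_0^1v^2dt\ge H(\sigma_*,G_*)$. In other words, the geodesic is globally shortest.

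To prove Theorem 2, take an arbitrary Gaussian path with covariance $\sigma(t)$. At a given time, consider the observable $\hat O=\Delta\hat R^\tp G\Delta\hat R$, centered at the mean at that time. Its expectation value changes at the rate $\frac12\tr(G\dot\sigma)$, and Wick's theorem gives $\mathrm{Var}\,\hat O=H(\sigma,G)/2$. We use the Cram\'er-Rao inequality~\cite{braunstein}
\begin{align}
  |d\langle\hat O\rangle/dt|\le2v\,(\mathrm{Var}\,\hat O)^{1/2}.
\end{align}
It holds at any rank. Indeed, two states have purifications $\psi,\psi'$ for which $\|\psi-\psi'\|$ equals their Bures distance~\cite{uhlmann}. Their means then differ by at most $\|\psi-\psi'\|\,(\|\hat O'\psi\|+\|\hat O'\psi'\|)$, with $\hat O'=\hat O-\langle\hat O\rangle$. We obtain $|\tr(G\dot\sigma)|\le v\sqrt{8H}$, and hence
\begin{align}\label{cr}
  8v^2\ge2\tr(G\dot\sigma)-H(\sigma,G)
\end{align}
for every symmetric $G$.

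We now let $G$ depend on the whole path. Define
\begin{align}\label{adapt}
  Y(t)&=Y_*(0)+\int_0^t\sigma_{II}\,dt',\nn\\
  W(t)&=W_*(1)+\int_t^1\sigma_{JJ}\,dt',
\end{align}
and take $G=Y^{-1}\oplus(-W^{-1})\oplus0$. Integrating one block forward and the other backward keeps both positive, whatever the path does:
\begin{align}\label{domain}
  Y(t)\ge Y(0)=Y_*(0),\quad W(t)\ge W(1)=W_*(1).
\end{align}
With $\mathcal K=\tr(Y^{-1}\dot Y)^2+\tr(W^{-1}\dot W)^2$, we have
\begin{align}\label{pinch}
  -\tr(\dot G\sigma)&=\mathcal K,\nn\\
  \tr(G\sigma G\sigma)&=\mathcal K-2\tr(Y^{-1}\sigma_{IJ}W^{-1}\sigma_{JI})\le\mathcal K .
\end{align}
Thus correlations between the two blocks can only raise the bound. Integrating Eq.~(\ref{cr}) by parts gives $8\int_0^1v^2dt\ge\mathcal S[Y,W]$, where
\begin{align}\label{action}
  \mathcal S[Y,W]={}&\int_0^1\left[\mathcal K+\tr(G\Omega G\Omega^\tp)\right]dt\nn\\
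  &+2\tr[G(1)\sigma_*(1)]-2\tr[G(0)\sigma_*(0)].
\end{align}

For the path $\sigma_*$ itself, the equation for $\dot G_*$ shows that Eq.~(\ref{adapt}) returns $(Y_*,W_*)$. Equation~(\ref{pinch}) is then an equality, and $\tr(G_*\dot\sigma_*)=H$. Therefore $\mathcal S[Y_*,W_*]=H(\sigma_*,G_*)$. In Appendix~\ref{app:convex} we show that $(Y_*,W_*)$ is a stationary point of $\mathcal S$, and that $\mathcal S$ is geodesically convex on the set (\ref{domain}) when $\chi\le\pi^2/8$. It follows that $\mathcal S[Y,W]\ge\mathcal S[Y_*,W_*]$, which proves Theorem 2.

To deduce Theorem 1, first let all $a_j,b_j>0$, and take the direct sum of the single-mode solutions. Put each quadrature in $I$, $J$ or $O$ according to whether its entry of $G_*$ is positive, negative or zero. The matrix in Eq.~(\ref{chi}) has at most one nonzero entry in each row and column. Hence $\chi$ is the \emph{largest} value of $|U_j(0)V_j(1)|$ among the modes with opposite signs, and it does not grow with $n$.

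Modes satisfying (i) do not contribute, by Eq.~(\ref{dstar}). Under (iii), Eq.~(\ref{chi1}) gives a value of at most $1$. Under (ii), it gives at most $\max_u u(\ln4-u)e^u$. This maximum lies at the positive root of $u^2+(2-\ln4)u=\ln4$, namely $u\approx0.91$, and is less than $1.1<\pi^2/8$. Theorem 2 therefore gives $\C_B^2\ge\sum_j\C_1^2$, and Eqs.~(\ref{order}) and (\ref{upper}) give equality.

If some $a_j$ or $b_j$ vanish, we replace them by small positive values for which (i) holds. When both vanish, we take $a_j=b_j^2\to0$. Changing $a_j$ or $b_j$ by $\delta$ moves an end state by a Bures length of at most $|\delta|/2$, so $\C_B$ is continuous in these parameters. Since $\C_1$ is also continuous, the lower bound passes to the limit. The upper bound (\ref{upper}) holds as it stands. This completes the proof.

\section{Complexity of the Bogoliubov gas}\label{sec:gas}
Consider the Bogoliubov Hamiltonian with interaction energy $\mu=gn_0$, where $n_0$ is the condensate density, at a fixed condensate phase~\cite{pitaevskii}. Let $e_k=k^2/2m$ and $\varepsilon_k=\sqrt{e_k(e_k+2\mu)}$. In the Gibbs state at temperature $T$, each of the two modes $\hat c,\hat s$ at momenta $\pm\bk\ne0$ has covariance
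\begin{align}
  \sigma_k=\coth\frac{\varepsilon_k}{2T}\ \diag\left(\frac{e_k}{\varepsilon_k},\frac{\varepsilon_k}{e_k}\right).
\end{align}
Take two such states $(\mu_1,T_1)$ and $(\mu_2,T_2)$, labeled so that $\mu_1\le\mu_2$. Then
\begin{align}
  a_k&=\ln\coth\frac{\varepsilon_{1,k}}{4T_1},\quad b_k=\ln\coth\frac{\varepsilon_{2,k}}{4T_2},\nn\\
  d_k&=\ln\frac{\varepsilon_{2,k}}{\varepsilon_{1,k}} .
\end{align}

\textit{Corollary}--- For any finite volume $\mathcal V$ and momentum cutoff, Eq.~(\ref{main}) holds whenever
\begin{align}\label{range}
  \mu_2\le16\mu_1,\quad\text{or}\quad T_2\le T_1,\quad\text{or}\quad T_2\mu_1\ge T_1\mu_2 .
\end{align}
Removing the cutoff and taking $\mathcal V\to\infty$, both complexities obey
\begin{align}\label{density}
  \frac{\C^2}{\mathcal V}\to\int\frac{d^3k}{(2\pi)^3}\,\C_1^2(a_k,b_k,d_k).
\end{align}

To see this, note that $e^{2d_k}\le\mu_2/\mu_1$, so the first case gives condition (ii). If a temperature vanishes, (i) holds by definition. Otherwise we use $\sinh a\tanh a=2/\sinh(\varepsilon/T)$ to write
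\begin{align}
  d_*=\left|\ln\frac{\sinh(\varepsilon_{2,k}/T_2)}{\sinh(\varepsilon_{1,k}/T_1)}\right| .
\end{align}
In the second case $\varepsilon_{2,k}/T_2\ge e^{d_k}\varepsilon_{1,k}/T_1$, and in the third $\varepsilon_{1,k}/T_1\ge e^{d_k}\varepsilon_{2,k}/T_2$. Since $\sinh(\lambda y)\ge\lambda\sinh y$ for $\lambda\ge1$ and $y\ge0$, both cases give (i). Finally, the choice $x=0$ in Eq.~(\ref{c1}) shows that
\begin{align}\label{simple}
  \C_1^2\le\tfrac14\left[d^2+(a-b)^2\right].
\end{align}
This bound is $O(k^{-4})$ at large $k$ and $O(\ln^2k)$ at small $k$, so the momentum sums converge to Eq.~(\ref{density}).

Three consequences follow. The first concerns an isothermal change between any two interaction strengths $\mu_1<\mu_2$. Its complexity satisfies
\begin{align}\label{double}
  1\le\frac{\C(T)}{\C(0)}\le2,\qquad\lim_{T\to\infty}\frac{\C(T)}{\C(0)}=2 .
\end{align}
Indeed, $w\ge|x|$ gives $\C_1^2\ge d^2/8$, with equality at $T=0$. Next, $|\partial a/\partial\ln\varepsilon|=(\varepsilon/2T)/\sinh(\varepsilon/2T)\le1$ gives $|a-b|\le d$, so $\C_1^2\le d^2/2$ by Eq.~(\ref{simple}). As $T\to\infty$ at fixed $k$, we have $|a-b|\to d$ and $\cosh a\cosh b\to\infty$. The optimal $w$ stays bounded, and
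\begin{align}
  \cosh w=\cosh(a-b)+\cosh a\cosh b\,(\cosh x-1)
\end{align}
then forces $x\to0$. Thus $\C_1^2\to d^2/2$, and dominated convergence gives Eq.~(\ref{double}). For a real gas, this limit refers to $T\gg\mu_2$ within the range of validity of Bogoliubov theory.

Second, heating the ground state at fixed $\mu>0$ has $\C_1^2=b_k^2/4$. With sound velocity $c_s=\sqrt{\mu/m}$, the complexity density for $T\to0$ is
\begin{align}
  \frac{\C^2}{\mathcal V}\sim\frac{T^3}{8\pi^2c_s^3}\int_0^\infty y^2\ln^2\coth\frac y4\,dy .
\end{align}

Third, consider the setting of Ref.~\cite{wang}: one pair $\pm\bk$, the vacuum as reference, and a target with squeezing $r_1$ and temperature $T_1$. Condition (i) holds, and our circuit stays on the $SU(1,1)$ cylinder. The shortest path on the cylinder is therefore shortest among all Gaussian protocols, and $\C^2=2\C_1^2(0,b,r_1)$ with $b=-\ln\tanh(\varepsilon/4T_1)$. Since $w\ge b$, Eq.~(\ref{simple}) gives
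\begin{align}
  b^2/2\le\C^2\le(b^2+r_1^2)/2 .
\end{align}
The coefficient of the logarithm as $T_1\to\infty$ is thus $1/\sqrt2$ for every $r_1$. The $r_1$-dependent prefactor fitted in Ref.~\cite{wang} is not this asymptotic coefficient.

\section{Failure of additivity for two-mode factors}\label{sec:counter}
Fidelity is multiplicative and the Bures metric is additive along product paths, so one might expect $\C_N^2$ to be additive for all product states. This is false.

Let $\Lambda=e^L$ and $D=\diag(\Lambda^2,\Lambda^4)$, and define the column vectors $h=(\Lambda^{1/2},\Lambda)$ and $f_\kappa=(\Lambda^2,\kappa\Lambda^{5/2})$. In the ordering $(q_1,q_2,p_1,p_2)$, consider the two-mode states
\begin{align}\label{example}
  \sigma_R&=(1+hh^\tp)\oplus1,\nn\\
  \sigma_T^\kappa&=(D+f_\kappa f_\kappa^\tp)\oplus D^{-1}.
\end{align}
They are physical, since each has the form $Q\oplus P$ with $Q\ge P^{-1}$.

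\textit{Theorem 3}--- As $L\to\infty$,
\begin{align}
  8\,\C_N^2(\sigma_R,\sigma_T^\kappa)&\ge33L^2-O(L),\quad\kappa=-1,2,\label{lowerex}\\
  8\,\C_N^2(\sigma_R\oplus\sigma_R,\sigma_T^{-1}\oplus\sigma_T^{2})&\le65L^2+O(L).\label{upperex}
\end{align}
Here the superscripts on $\sigma_T$ are the values of $\kappa$.

Since $65<2\times33$, a joint circuit is strictly cheaper than the best separate circuits for all large $L$. The proof is in Appendix~\ref{app:counter}. The cost contains three large terms, and the ancilla of one factor can be tuned to remove only one of them. Separate circuits thus make two savings in total, while a transformation that mixes the two ancillas makes three.

\section{Conclusions}\label{sec:conclusion}
We have obtained the exact Bures and purification complexities of a finite-temperature BEC over all Gaussian protocols, in the range (\ref{range}). The optimal circuit uses one ancilla per mode and a time-independent quadratic Hamiltonian. The lower bound comes from a general optimality criterion for multimode geodesics, which is uniform in the number of modes and therefore survives the thermodynamic limit. The counterexample shows that no such additivity holds for arbitrary Gaussian factors.

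One region of the Bogoliubov gas is not settled by the Corollary, namely $\mu_2>16\mu_1$ together with $1<T_2/T_1<\mu_2/\mu_1$. There Eq.~(\ref{density}) remains an upper bound, and it is exact if every mode happens to meet one of the conditions (\ref{conditions}). We do not claim that the constant $16$ is optimal. Whether Eq.~(\ref{main}) holds for all products of single-mode states remains open.

\begin{widetext}
\appendix

\section{Single-mode geodesic}\label{app:single}
In this appendix, we verify the properties of the single-mode circuit stated in Sec.~\ref{sec:single}. Let $a,b>0$, and write $A=\cosh a\cosh b$, $B=\sinh a\sinh b$ and $\gamma=w/\sinh w\le1$, with $\gamma=1$ at $w=0$. From Eq.~(\ref{ends}),
\begin{align}
  M\equiv e^{-u}X_R^{-1}X_T=\begin{pmatrix}Ae^x-B&\cosh a\sinh b-e^{-x}\sinh a\cosh b\\ \cosh a\sinh b-e^{x}\sinh a\cosh b&Ae^{-x}-B\end{pmatrix}.
\end{align}
This matrix has determinant $1$ and trace $2\cosh w$, so $K=u+\gamma(M-\cosh w)$. At a minimum in Eq.~(\ref{c1}), stationarity in $x$ gives
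\begin{align}\label{stat}
  u=\gamma A\sinh x,\qquad\text{that is,}\qquad K_{22}=0 .
\end{align}
Hence $u$ and $x$ have the same sign, and $u+x=d\ge0$ implies $0\le u,x\le d$.

\textit{Geodesic equations}--- We have $e^{tK}=e^{tu}[\sinh((1-t)w)+M\sinh(tw)]/\sinh w$. Thus $X(t)$ is a nonnegative combination of $X_R$ and $X_T$, and $X_{12}(t)>0$. Define
\begin{align}\label{uv}
  U=\frac{K_{12}}{X_{12}},\qquad V=-\frac{K_{21}}{(X^{-1})_{21}},\qquad E=\diag(1,0).
\end{align}
By Eq.~(\ref{stat}), $K-UEX+VX^{-1}E$ is a multiple of $E$. Multiplied on the left by $X$, it is symmetric, because $XK=\dot X$ is. Since $XE$ is not symmetric, the multiple is zero. Therefore
\begin{align}
  K=UEX-VX^{-1}E,\qquad\dot X=UXEX-VE,\qquad\frac{d}{dt}X^{-1}=VX^{-1}EX^{-1}-UE .
\end{align}
The $11$ entries give $\dot Q=Q^2U-V$ and $\dot P=P^2V-U$. The off-diagonal entries give $\dot X_{12}=UQX_{12}$ and $\frac{d}{dt}(X^{-1})_{21}=VP(X^{-1})_{21}$. As $K$ is constant, Eq.~(\ref{uv}) then yields $\dot U=-QU^2$ and $\dot V=-PV^2$. These four equations are Eq.~(\ref{geo}) for $\sigma=\diag(Q,P)$ and $G=\diag(U,V)$. Moreover, $8\C_1^2=\tr K^2=U^2Q^2+V^2P^2-2UV=H$.

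\textit{Signs}--- Let $\vartheta=\tanh b/\tanh a$ and $x_c=|\ln\vartheta|$. By Eq.~(\ref{uv}), $U$ has the sign of $\vartheta-e^{-x}$ and $V$ has the sign of $\vartheta-e^x$. They are opposite exactly when $x>x_c$, and then $U>0>V$. Using $2AB\cosh x_c=A^2+B^2-1$, we find
\begin{align}
  A^2\sinh^2x-\sinh^2w=2AB(\cosh x-\cosh x_c),\qquad w(x_c)=\left|\ln\frac{\sinh b}{\sinh a}\right| .
\end{align}
For $x>x_c$, Eq.~(\ref{stat}) therefore gives $u>w>w(x_c)$. Hence $d=u+x>w(x_c)+x_c=d_*$, which is Eq.~(\ref{dstar}).

In this case, $X_{12}(0)=\sinh a$ and $(X^{-1})_{21}(1)=-e^{-u}\sinh b$ give
\begin{align}
  |U(0)V(1)|=\frac{e^u|K_{12}K_{21}|}{B}=2\gamma^2Ae^u(\cosh x-\cosh x_c)\le4\gamma^2Ae^u\sinh^2\frac x2 .
\end{align}
By Eq.~(\ref{stat}), the last expression equals both $2\gamma ue^u\tanh(x/2)$ and $u^2e^u/[A\cosh^2(x/2)]$. The first form is at most $uxe^u$, and the second is at most $d^2e^d/A$. This proves Eq.~(\ref{chi1}).

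\section{Convexity of the action}\label{app:convex}
In this appendix, we show that $(Y_*,W_*)$ minimizes the action (\ref{action}) on the set (\ref{domain}).

\textit{First variation}--- Let $Z=Y\oplus(-W)$, so that $G=Z^{-1}$ on $I\cup J$ and $\mathcal K=\tr(G\dot Z)^2$. At the starred solution, $\dot Z$ is the restriction of $\sigma_*$ to $I\cup J$. Dropping the stars, the variation of the integrand is
\begin{align}
  2\tr(G\sigma G\,\delta\dot Z)-2\tr\left[(G\sigma G\sigma G+G\Omega G\Omega^\tp G)\,\delta Z\right].
\end{align}
Equation~(\ref{geo}) gives $\frac{d}{dt}(G\sigma G)=-G\sigma G\sigma G-G\Omega G\Omega^\tp G$, so this variation is the time derivative of $2\tr(G\sigma G\,\delta Z)$. Its integral cancels the variation of the two boundary terms. Thus $\delta\mathcal S=0$.

\textit{Interpolation}--- We use two standard facts about positive matrices~\cite{bhatia,kubo}. The metric $\tr(Y^{-1}dY)^2$ has nonpositive sectional curvature. Its geodesic from $Y_*$ to $Y$ is
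\begin{align}
  Y_s=Y_*^{1/2}\left(Y_*^{-1/2}YY_*^{-1/2}\right)^sY_*^{1/2},\qquad0\le s\le1,
\end{align}
and $Y_s$ is monotone in both $Y_*$ and $Y$. We apply this interpolation at each $t$, and likewise for $W$. By monotonicity, $(Y_s,W_s)$ stays in the set (\ref{domain}). Let $\ell_Y(t)$ and $\ell_W(t)$ be the lengths of these geodesics, so that $\ell_Y(0)=\ell_W(1)=0$. We bound the second derivative of $\varphi(s)=\mathcal S[Y_s,W_s]$ term by term.

\textit{Kinetic terms}--- For a variation through geodesics in nonpositive curvature, the second variation formula gives
\begin{align}\label{kinetic}
  \frac{d^2}{ds^2}\int_0^1|\partial_tY_s|^2dt\ge2\int_0^1|\nabla_t\partial_sY_s|^2dt\ge2\int_0^1\dot\ell_Y^2\,dt\ge\frac{\pi^2}2\int_0^1\ell_Y^2\,dt .
\end{align}
The norms are those of the metric above. The second step uses $|\partial_sY_s|=\ell_Y$, and the third is Wirtinger's inequality for a function that vanishes at one end. The same bound holds for $W$.

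\textit{Potential and boundary terms}--- The potential is
\begin{align}\label{potential}
  \tr(G\Omega G\Omega^\tp)=\tr(Y^{-1}\Omega_{II}Y^{-1}\Omega_{II}^\tp)+\tr(W^{-1}\Omega_{JJ}W^{-1}\Omega_{JJ}^\tp)-2\tr(Y^{-1}\Omega_{IJ}W^{-1}\Omega_{IJ}^\tp).
\end{align}
At a given $s$, write $Y_{s+\tau}=Y_s^{1/2}e^{\tau\xi}Y_s^{1/2}$ and $W_{s+\tau}=W_s^{1/2}e^{\tau\eta}W_s^{1/2}$. Here $\xi$ and $\eta$ are symmetric, with Frobenius norms $\ell_Y$ and $\ell_W$. With $N=Y_s^{-1/2}\Omega_{IJ}W_s^{-1/2}$, the last trace in Eq.~(\ref{potential}) is $\tr(e^{-\tau\xi}Ne^{-\tau\eta}N^\tp)$. Its second derivative at $\tau=0$ is
\begin{align}\label{hess}
  \|\xi N+N\eta\|_F^2\le\|N\|^2(\ell_Y+\ell_W)^2\le2\chi\,(\ell_Y^2+\ell_W^2),
\end{align}
because Eq.~(\ref{domain}) implies $\|N\|^2\le\chi$. The same computation shows that the first two traces in Eq.~(\ref{potential}) have nonnegative second derivatives. The only boundary terms that depend on $s$ are $2\tr[Y_s(1)^{-1}\sigma_*(1)_{II}]$ and $2\tr[W_s(0)^{-1}\sigma_*(0)_{JJ}]$. Each has the form $\tr(e^{-\tau\xi}\Sigma)$ with $\Sigma>0$, and is convex.

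Combining Eqs.~(\ref{kinetic}) and (\ref{hess}), we obtain
\begin{align}
  \varphi''(s)\ge\left(\frac{\pi^2}2-4\chi\right)\int_0^1(\ell_Y^2+\ell_W^2)\,dt\ge0 .
\end{align}
Since $\varphi'(0)=0$, it follows that $\varphi(1)\ge\varphi(0)$, as required.

\section{Proof of the counterexample}\label{app:counter}
In this appendix, we prove Eqs.~(\ref{lowerex}) and (\ref{upperex}). We write $\lambda_+=\max(\lambda,0)$. All implied constants are independent of $L$ and of the number of ancillas.

\textit{A determinant identity}--- Consider two quadratic forms in system variables $\xi$ and ancilla variables $\eta$,
\begin{align}\label{forms}
  \Gamma_R=\xi^\tp R_0\xi+|C_0\xi+\eta|^2,\qquad\Gamma_T=\xi^\tp R_1\xi+|C_1\xi+g\eta|^2,
\end{align}
with $R_0>0$ and $R_1\ge0$. Let $e^{\lambda_i}$ be the nonzero eigenvalues of $\Gamma_R^{-1}\Gamma_T$, and let $N=C_1-gC_0$. Shifting $\eta$ by $C_0\xi$ and using $\det(1+ST)=\det(1+TS)$, we find for $z>0$
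\begin{align}\label{det}
  \prod_i\left(1+\frac{e^{\lambda_i}}z\right)=\det\left(1+\frac{R_0^{-1}R_1}z\right)\Delta(z),\qquad\Delta(z)=\det\left[1+\frac{gg^\tp}z+N(R_1+zR_0)^{-1}N^\tp\right].
\end{align}
We also have
\begin{align}\label{dilog}
  2L\int_0^\infty\ln(1+e^\lambda\Lambda^{-\tau})\,d\tau=\lambda_+^2+O(1),
\end{align}
uniformly in $\lambda$. Each copy of $D$ in $R_0^{-1}R_1$ thus contributes $(2L)^2+(4L)^2=20L^2$ to $\sum_i(\lambda_i)_+^2$, up to $O(1)$. The remaining contribution is $2L\int_0^\infty\ln\Delta(\Lambda^\tau)\,d\tau$. It is governed by the three exponents
\begin{align}
  t_0=3-\tau,\qquad t_1=\min(2,4-\tau),\qquad t_2=\min(1,5-\tau).
\end{align}

\textit{Lower bound for one factor}--- Let $\Gamma_R$ and $\Gamma_T$ be the covariance matrices of arbitrary Gaussian purifications on a common ancilla. The shortest pure Gaussian path between them has squared length at least $\frac1{16}\tr\ln^2(\Gamma_R^{-1}\Gamma_T)$~\cite{chapman,windt}. This equals $\frac18\sum_i(\lambda_i)_+^2$, since the eigenvalues come in reciprocal pairs.

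Completing the square in $\eta$, followed by a linear change of $\eta$, brings both matrices to the form (\ref{forms}). Purity gives $\Gamma^{-1}=\Omega\Gamma\Omega^\tp$. Hence a marginal $Q\oplus P$ has Schur complement $R=P^{-1}\oplus Q^{-1}$, and $C^\tp C=(Q\oplus P)-R$. By Eq.~(\ref{example}), the position blocks of $R_0$ and $R_1$ are $1$ and $D$. The two position columns of $C_0$ are $h_je$, and those of $C_1$ are $(f_\kappa)_je'$, for some unit vectors $e$ and $e'$. Write $ge=\Lambda^{3/2}y$. The position columns of $N$ are then $\Lambda^2(e'-y)$ and $\Lambda^{5/2}(\kappa e'-y)$.

Now replace $R_1$ by $D\oplus0$, and project $C_1\xi+g\eta$ onto the span of $e'$ and $y$. This decreases $\Gamma_T$, and hence every eigenvalue, and it leaves at most four nonzero eigenvalues. Using $\det(1+S)\ge1+\tr S$ for $S\ge0$, we obtain
\begin{align}
  \Delta(\Lambda^\tau)\ge1+|y|^2\Lambda^{t_0}+\tfrac12|e'-y|^2\Lambda^{t_1}+\tfrac12|\kappa e'-y|^2\Lambda^{t_2}.
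\end{align}
For $\kappa=-1$ or $2$, the points $0$, $e'$ and $\kappa e'$ are at mutual distances of at least $1$. So $y$ is at distance at least $1/2$ from two of them. Thus $\Delta\ge\frac18\Lambda^{\max(0,t_i,t_j)}$ for some pair $i\ne j$ that does not depend on $\tau$. The integral of $\max(0,t_i,t_j)$ over $[0,5]$ is $7$, $13/2$ and $13/2$ for the pairs $(1,2)$, $(0,2)$ and $(0,1)$, respectively. Since $\Delta\ge1$ for all $\tau$, we conclude that $\sum_i(\lambda_i)_+^2\ge20L^2+13L^2-O(L)$. This is Eq.~(\ref{lowerex}).

\textit{Upper bound for the product}--- We use real wavefunctions as in Sec.~\ref{sec:single}, now with four system modes and two ancillas. Take the position covariances $X_R$ and $X_T$ to be the forms (\ref{forms}) with
\begin{align}
  &R_0=1,\qquad R_1=D\oplus D,\qquad C_0=h^\tp\oplus h^\tp,\qquad C_1=f_{-1}^\tp\oplus f_2^\tp,\nn\\
  &g=\Lambda^{3/2}\Theta+\Lambda,\qquad\Theta=\frac13\begin{pmatrix}-1&2\\-2&4\end{pmatrix}.
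\end{align}
The marginals are $Q=R+C^\tp C$ and $P=R^{-1}$, as required. The path $X_R(X_R^{-1}X_T)^t$ has squared length $\frac18\sum_i\lambda_i^2$.

The matrix $\Theta$ is chosen so that $\Theta$, $1-\Theta$ and $\diag(-1,2)-\Theta$ are all singular. Grouping the columns of $N$ by the index $j=1,2$ within each factor, we have
\begin{align}
  \Delta(\Lambda^\tau)=\det\Big[1+\sum_{i=0}^2\omega_iB_iB_i^\tp\Big],\qquad0\le\omega_i\le\Lambda^{t_i},
\end{align}
with $B_0=\Theta+\Lambda^{-1/2}$, $B_1=1-B_0$ and $B_2=\diag(-1,2)-B_0$. Each $B_i$ has norm $O(1)$ and determinant $O(\Lambda^{-1/2})$. By the Cauchy-Binet formula, $\Delta$ is at most a constant times the largest of $1$, $\Lambda^{t_i}$, $\Lambda^{t_i+t_j}$ with $i\ne j$, and $\Lambda^{2t_i-1}$.

Let $s_1\ge s_2$ be the two largest of the numbers $0,t_0,t_1,t_2$. On $[0,5]$ we have $s_2\ge0$ and $s_1-s_2\le1$, so $\Delta=O(\Lambda^{s_1+s_2})$. The integrals of $s_1$ and $s_2$ over this interval are $15/2$ and $5$. For $\tau>5$ we have $\Delta=1+O(\Lambda^{5-\tau})$. Equations~(\ref{det}) and (\ref{dilog}) give
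\begin{align}
  \sum_i(\lambda_i)_+^2\le40L^2+25L^2+O(L).
\end{align}

It remains to bound the negative $\lambda_i$. Since $\Theta^2=\Theta$, we have $\|g^{-1}\|=O(\Lambda^{-1})$. Also, $\|C_0R_1^{-1/2}\|=O(1)$ and $\|C_1R_1^{-1/2}\|=O(\Lambda)$. The identity
\begin{align}
  C_0\xi+\eta=(C_0-g^{-1}C_1)\xi+g^{-1}(C_1\xi+g\eta),
\end{align}
together with $R_1\ge1$, then shows that $X_R\le O(1)\,X_T$. The negative $\lambda_i$ are therefore $O(1)$, and Eq.~(\ref{upperex}) follows.
\end{widetext}

\end{document}
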